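\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}
\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lint}{{\textstyle\int^l}}

\begin{document}

\title[Conjugate transposes and dualising complexes]
{Conjugate transposes and dualising complexes\\
for noetherian Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brown and Zhang proved that a noetherian AS-Gorenstein Hopf algebra $A$
of injective dimension $d$, with bijective antipode $S$, has rigid
dualising complex ${}^{\nu}A[d]$, where $\nu=S^2\xi$ and $\xi$ is the left
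winding automorphism of the left integral. We give an elementary proof.
The homomorphism $a\mapsto\sum a_1\otimes S(a_2)$ from $A$ to $A^e$
commutes with suitable anti-automorphisms of the two algebras, and the
theorem follows on applying it to the matrices of a free resolution of the
trivial module and to their conjugate transposes. Twisted Poincar\'e
duality and the top twisted Hochschild groups are then obtained when $A$
has finite global dimension.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{}\label{s0.1}
Poincar\'e duality for a group with orientation character $w$ is
customarily expressed through the involution $g\mapsto w(g)g^{-1}$ of the
group ring. In this form it is a statement about conjugate transposes of
matrices, and it can be carried along ring homomorphisms which respect the
involution \cite{Wa,Ra}. The observation behind this paper is that the
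theorem of Brown and Zhang \cite{BZ} on the dualising complex of a Hopf
algebra comes from the same mechanism, once we allow anti-automorphisms
which are not involutions.

\subsection{The dualising complex and the Nakayama automorphism}
\label{s0.2}
Let $k$ be any field and let $A$ be a noetherian AS-Gorenstein Hopf
$k$-algebra of injective dimension $d$. (Definitions are recalled in \S1.)
Then $A$ acts on the right of the line $\Ext^d_A(k,A)$ through a character
$\pi$, and we set
\begin{equation}\label{nu}
\xi(a)=\sum\pi(a_1)a_2,\qquad \nu=S^2\xi .
\end{equation}
Our aim is to prove the following result, which combines Theorems 0.2 and
0.3 of \cite{BZ}.

\begin{theorem}[Brown--Zhang]
Let $A$ be a noetherian AS-Gorenstein Hopf algebra of injective dimension
$d$ whose antipode $S$ is bijective.
\begin{enumerate}
\item $\Ext^i_{A^e}(A,A^e)=0$ for $i\neq d$, and
$\Ext^d_{A^e}(A,A^e)\cong A^{\nu}$ as bimodules. That is, $\nu=S^2\xi$ is
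the Nakayama automorphism of $A$.
\item ${}^{\nu}A[d]$ is a rigid dualising complex over $A$.
\end{enumerate}
\end{theorem}

Here is the proof of (a) in outline. Define a homomorphism
$\delta:A\to A^e$, and anti-automorphisms of $A$ and of $A^e$, by
\begin{equation}\label{maps}
\delta(a)=\sum a_1\otimes S(a_2),\qquad
\overline{a}=S\xi(a),\qquad
\overline{a\otimes b}=b\otimes\nu(a).
\end{equation}
Since $S$ reverses the coproduct,
\begin{equation}\label{key}
\delta(\overline{a})=\overline{\delta(a)} .
\end{equation}
Let $P$ be a free resolution of $k$, written as a sequence of matrices.
The AS-Gorenstein condition says that its conjugate transpose $P^\dagger$
also has cohomology $k$, now in degree $d$. Applied entry by entry,
$\delta$ turns a complex with cohomology $k$ into one with cohomology $A$.
Thus $\delta(P)$ resolves the bimodule $A$, and its dual
$\delta(P)^\dagger=\delta(P^\dagger)$ has cohomology $A$ in degree $d$.
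This is (a).

\subsection{Hochschild (co)homology}\label{s0.3}
The other central results of \cite{BZ}, Theorem 0.4 and Corollary 5.2
there, follow quickly.

\begin{theorem}[Brown--Zhang]
Let $A$ be as in Theorem \ref{s0.2}, and suppose that its global dimension
is finite, hence equal to $d$.
\begin{enumerate}
\item $H^i(A,M)\cong H_{d-i}(A,{}^{\nu^{-1}}M)$ for all bimodules $M$ and
all integers $i$.
\item $H_d(A,A^{\nu})\cong Z(A)\neq0$ and
$H^d(A,{}^{\nu}A)\cong A/[A,A]\neq0$.
\end{enumerate}
All Hochschild homology and cohomology vanishes above degree $d$, so the
twisted Hochschild homological and cohomological dimensions of $A$ both
equal $d$.
\end{theorem}

\subsection{Earlier proofs}\label{s0.4}
The calculation in Theorem \ref{s0.2}(a) has been reworked and generalised
by He, Van Oystaeyen and Zhang \cite{HVZ}, by Le Meur \cite{LM}, and by
L\"u, Oh, Wang and Yu \cite{LOWY}, among others. Up to a change of sides,
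the proofs known to us have three steps.
\begin{itemize}
\item[(i)] One trivialises $A^e$ as a \emph{right} $A$-module via
$\delta$, and finds $A^e\otimes_Ak\cong A$. This gives
$\Ext^*_{A^e}(A,A^e)\cong\Ext^*_A(k,A^e)$, a case of a result of Ginzburg
and Kumar \cite{GK}.
\item[(ii)] By a second change of variables,
$x\otimes y\mapsto\sum x_1\otimes yS^2(x_2)$, one trivialises $A^e$ as a
\emph{left} $A$-module. Base change then gives
$\Ext^*_A(k,A^e)\cong\Ext^*_A(k,A)\otimes_AA^e$.
\item[(iii)] One follows the two remaining actions of $A$ through this
change of variables, to recognise the last bimodule as $A^\nu$.
\end{itemize}
See \cite[\S\S2.1, 2.2, 2.4 and 4.5]{BZ}, or the compact version in
\cite[Lemmas 2.2, 2.3 and Theorem 2.5]{LOWY}. In both of these papers,
rigidity is then obtained from a criterion based on Van den Bergh's
\cite[Proposition 8.4]{VdB2}.

We keep only the trivialisation in (i), as Lemma \ref{s2.1}, and use it
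twice. The identity \eqref{key}, together with the rule for transposing a
product of matrices, replaces both (ii) and (iii). No Ext group with
coefficients in an adjoint module has to be considered, and the bimodule
structure is read off from \eqref{maps}. Rigidity is checked from its
definition. The proofs use only the basic properties of the antipode and
of projective resolutions.

Several ingredients are borrowed. Lemma \ref{s2.1} is the matrix form of
the familiar induced resolution; see \cite[Lemma 2.3]{Ne} and \cite{LM}.
The anti-automorphism $S\xi$ generalises the involution of
(\ref{s0.1}). Its right-handed version $\theta$, and the automorphism
$S\theta$, are used by Bichon, Franz and Gerhold \cite[\S2.2]{BFG} to state
the dualities that result from \cite{BZ}. The deduction of Theorem
\ref{s0.3}(a) is Van den Bergh's argument \cite{VdB1}. Our contribution is
to derive Theorem \ref{s0.2} from \eqref{key}, which we have not seen done
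elsewhere.

\subsection{}
Definitions and the linear algebra of conjugate transposes occupy \S1, and
the two facts needed about Hopf algebras are in \S2. Theorems \ref{s0.2}
and \ref{s0.3} are proved in \S3 and \S4 respectively. In \S5 we check the
formula for $\nu$ in a small example.

\section{General preparations}

\subsection{Notation}\label{s1.1}
Algebras and unadorned tensor products are over $k$, and modules are left
modules unless we say otherwise. Put $A^e=A\otimes A^{\sf op}$. We identify
$A$-bimodules with left $A^e$-modules, and also with right $A^e$-modules,
by the rules
\[
(a\otimes b)\cdot m=amb,\qquad m\cdot(a\otimes b)=bma .
\]
In particular the right $A^e$-module $\Ext^i_{A^e}(A,A^e)$ is a bimodule.
The Hochschild groups are $H^i(A,M)=\Ext^i_{A^e}(A,M)$ and
$H_i(A,M)=\Tor_i^{A^e}(A,M)$.

Given automorphisms $\sigma,\tau$ of $A$, the bimodule ${}^\sigma M^\tau$
is $M$ with the actions $a\cdot m\cdot b=\sigma(a)m\tau(b)$; identity maps
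are left out of the notation. An isomorphism $A^\sigma\to A^\tau$ is right
multiplication by a unit $u$ with $\sigma(a)u=u\tau(a)$ for all $a$. So
Theorem \ref{s0.2}(a) characterises $\nu$ up to an inner automorphism.

A Hopf algebra has coproduct $\Delta(a)=\sum a_1\otimes a_2$, counit
$\epsilon$ and antipode $S$. The trivial module, given by $\epsilon$, is
denoted by $k$.

\subsection{Integrals and dualising complexes}\label{s1.2}
A noetherian Hopf algebra $A$ is \emph{AS-Gorenstein} of injective
dimension $d$ if ${}_AA$ has injective dimension $d<\infty$,
\begin{equation}\label{AS}
\Ext^i_A(k,A)=0\quad(i\neq d),\qquad \dim_k\Ext^d_A(k,A)=1,
\end{equation}
and the same holds for right modules. The right module
$\lint=\Ext^d_A(k,A)$ is the \emph{left integral} of Lu, Wu and Zhang
\cite{LWZ}, and $\pi:A\to k$ is the algebra map with $ta=\pi(a)t$ for
$t\in\lint$. The \emph{left winding automorphism} $\xi$ of \eqref{nu} has
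inverse $a\mapsto\sum\pi(S(a_1))a_2$.

For a bimodule $M$, the space $M\otimes M$ has two commuting bimodule
structures, called \emph{outer} and \emph{inner}:
\[
a(x\otimes y)b=ax\otimes yb,\qquad b*(x\otimes y)*a=xa\otimes by .
\]
When $M=A$ these are the left and right regular actions of $A^e$.

\begin{definition}[\cite{Ye,VdB2}]
A bounded complex $R$ of bimodules over a noetherian algebra $A$ is
\emph{dualising} if, on each side, it has finite injective dimension and
finitely generated cohomology, and if the natural maps $A\to\RHom_A(R,R)$
and $A\to\RHom_{A^{\sf op}}(R,R)$ are isomorphisms. It is \emph{rigid} if
moreover
\[
R\cong\RHom_{A^e}(A,R\otimes R)
\]
in the derived category of bimodules. Here $\RHom$ is formed using the
outer structure, and is a complex of bimodules through the inner one.
\end{definition}

\subsection{Conjugate transposes}\label{s1.3}
By a \emph{matrix complex} over an algebra $B$ we mean a cochain complex
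$C$, possibly unbounded, in which each $C^i$ is the module $B^{n_i}$ of
rows of some finite length $n_i$. The differential $C^i\to C^{i+1}$ is then
right multiplication by a matrix $D_i$.

Let $b\mapsto\overline b$ be an anti-automorphism of $B$, not necessarily
of order two. For a matrix $D=(b_{rs})$ put
$D^\dagger=(\overline{b_{sr}})$, so that
$(DE)^\dagger=E^\dagger D^\dagger$. Let $C^\dagger$ be the matrix complex
with $B^{n_i}$ in degree $-i$ and with matrices $D_i^\dagger$. For a right
$B$-module $Y$, let $\overline Y$ be the same space made into a left module
by
\[
\overline b\cdot y=yb .
\]

\begin{lemma}
If the matrix complex $C$ is a free resolution of a $B$-module $X$, then
$\mathrm H^i(C^\dagger)\cong\overline{\Ext^i_B(X,B)}$ for all $i$.
\end{lemma}

\begin{proof}
The complex $\Hom_B(C,B)$ consists of right modules of columns, with
differentials $v\mapsto D_iv$. The bijection $v\mapsto v^\dagger$ from
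columns to rows satisfies $(D_iv)^\dagger=v^\dagger D_i^\dagger$ and
$(vb)^\dagger=\overline b\,v^\dagger$. So it is an isomorphism
$\overline{\Hom_B(C,B)}\to C^\dagger$.
\end{proof}

\section{Hopf algebra preparations}

\subsection{From modules to bimodules}\label{s2.1}
Let $A$ be a Hopf algebra. The map $\delta=(\id\otimes S)\Delta:A\to A^e$
is an algebra homomorphism. Applying it to every entry of the matrices of a
matrix complex $C$ over $A$ therefore gives a matrix complex $\delta(C)$
over $A^e$.

\begin{lemma}
If the only cohomology of $C$ is the trivial module $k$, in degree $n$,
then the only cohomology of $\delta(C)$ is the bimodule $A$, in degree $n$.
\end{lemma}

\begin{proof}
For an $A$-module $X$, let $F(X)$ be $X\otimes A$ with the bimodule
structure
\[
a(x\otimes c)b=\sum a_1x\otimes a_2cb .
\]
The functor $F$ is exact and $F(k)=A$, so it is enough to show that
$\delta(C)\cong F(C)$. The $A^e$-linear map
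\[
\beta:A^e\to F(A),\qquad
a\otimes b\mapsto a(1\otimes1)b=\sum a_1\otimes a_2b,
\]
has inverse $a\otimes b\mapsto\sum a_1\otimes S(a_2)b$, by the antipode
axiom. In particular $\beta(\delta(a))=a\otimes1$. Applied in each
coordinate, $\beta$ gives isomorphisms $(A^e)^{n_i}\to F(A^{n_i})$ sending
$\delta(v)$ to $v\otimes1$ for every row $v\in A^{n_i}$. These commute with
the differentials, because the rows $\delta(v)$ generate $(A^e)^{n_i}$, and
$\delta(v)\delta(D_i)=\delta(vD_i)$ is sent to $vD_i\otimes1$.
\end{proof}

\subsection{The two anti-automorphisms}\label{s2.2}
Now let $A$ be as in Theorem \ref{s0.2}. Since $S$ is bijective,
\[
\overline a=S\xi(a)=\sum\pi(a_1)S(a_2)
\]
defines an anti-automorphism of $A$, and $\nu=S^2\xi$ is an automorphism.
The flip $a\otimes b\mapsto b\otimes a$ is an anti-automorphism of $A^e$,
and hence so is the map given by
$\overline{a\otimes b}=b\otimes\nu(a)$. Conjugate transposes over $A$ and
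$A^e$ will be taken with respect to these two bars.

\begin{lemma}
For all $a\in A$ we have $\epsilon(\overline a)=\pi(a)$ and
$\delta(\overline a)=\overline{\delta(a)}$. Hence
$\delta(C^\dagger)=\delta(C)^\dagger$ for every matrix complex $C$ over
$A$.
\end{lemma}

\begin{proof}
The first formula holds because $\epsilon S=\epsilon$. As
$\Delta(S(a))=\sum S(a_2)\otimes S(a_1)$,
\[
\delta(\overline a)=\sum\pi(a_1)\,S(a_3)\otimes S^2(a_2)
=\sum S(a_2)\otimes\nu(a_1)=\overline{\delta(a)} .\qedhere
\]
\end{proof}

\section{The rigid dualising complex}

\subsection{Proof of Theorem \ref{s0.2}(a)}\label{s3.1}
Since $A$ is noetherian, $k$ has a free resolution $P$ which is a matrix
complex. By Lemma \ref{s1.3} and \eqref{AS}, the only cohomology of
$P^\dagger$ is a line in degree $d$, on which $\overline a$ acts as
$\pi(a)=\epsilon(\overline a)$. This line is therefore the trivial module.

So Lemma \ref{s2.1} applies to both $P$ and $P^\dagger$. It shows that
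$\delta(P)$ is a free resolution of the $A^e$-module $A$, and that the only
cohomology of $\delta(P^\dagger)$ is $A$, in degree $d$. But
$\delta(P)^\dagger=\delta(P^\dagger)$ by Lemma \ref{s2.2}. Thus Lemma
\ref{s1.3}, now for $B=A^e$, gives
\[
\overline{\Ext^i_{A^e}(A,A^e)}\;\cong\;
\mathrm H^i\bigl(\delta(P^\dagger)\bigr)\;\cong\;
\begin{cases}A&i=d,\\0&i\neq d.\end{cases}
\]
In other words $\Ext^d_{A^e}(A,A^e)$ is the space $A$ with the right
$A^e$-action
\[
u\cdot(a\otimes b)=\overline{a\otimes b}\cdot u=b\,u\,\nu(a).
\]
This is the bimodule $A^\nu$. \qed

\subsection{Proof of Theorem \ref{s0.2}(b)}\label{s3.2}
Put $V={}^\nu A$ and $R=V[d]$. On either side $V$ is free of rank one, and
the action on the other side identifies $A$ with its endomorphisms. Since
$A$ has finite injective dimension on both sides, $R$ is dualising.

The bijection $\nu\otimes\id:A\otimes A\to V\otimes V$ preserves the outer
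structures. For the inner structure on $V\otimes V$ we have
\[
b*(\nu(x)\otimes y)*a=\nu(x)a\otimes\nu(b)y
=(\nu\otimes\id)\bigl(x\nu^{-1}(a)\otimes\nu(b)y\bigr).
\]
So it corresponds to the inner structure on $A\otimes A$ twisted by $\nu$
on the left and by $\nu^{-1}$ on the right. By part (a),
$\Ext^i_{A^e}(A,V\otimes V)$ is therefore zero for $i\ne d$, and is
${}^{\nu}(A^{\nu})^{\nu^{-1}}=V$ for $i=d$. A complex with just one
non-zero cohomology module is isomorphic in the derived category to the
corresponding shift of that module. Hence
\[
\RHom_{A^e}(A,R\otimes R)\cong\RHom_{A^e}(A,V\otimes V)[2d]
\cong V[-d][2d]=R,
\]
and $R$ is rigid. \qed

\subsection{Remarks}\label{s3.3}
(a) The identity \eqref{key} accounts for the shape of $\nu$. Let $\sigma$
be any automorphism of $A$ for which $a\otimes b\mapsto b\otimes\sigma(a)$
maps $\delta(A)$ into itself, and write
$\sum S(a_2)\otimes\sigma(a_1)=\delta(a')$. Applying $\id\otimes\epsilon$
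gives $a'=\sum\epsilon\sigma(a_1)S(a_2)$, and applying
$\epsilon\otimes\id$ gives $\sigma(a)=S(a')$. So $\sigma$ must be $S^2$
composed with a left winding automorphism. The integral serves only to
select which one.

(b) The argument of (\ref{s3.1}) needs only \eqref{AS}, the bijectivity of
$S$, and a resolution of $k$ by finitely generated free modules. This
generality is also covered by \cite[Theorem 2.5]{LOWY}.

(c) We have assumed $S$ bijective, as \cite{BZ} does. This is now known to
be automatic for noetherian AS-Gorenstein Hopf algebras
\cite[Corollary 0.3]{LOWY}, and by a recent preprint of Sciandra \cite{Sc}
for all noetherian Hopf algebras.

(d) Brown and Zhang obtain their formula for $S^4$ by comparing Theorem
\ref{s0.2}(a) for the coproducts $\Delta$ and $\Delta^{\sf op}$
\cite[\S4.6]{BZ}, and that deduction applies unchanged. Wu and Zhu
\cite{WZ} have recently shown that the inner automorphism in the formula is
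conjugation by a group-like element.

\section{Twisted Hochschild (co)homology}

\subsection{Proof of Theorem \ref{s0.3}}
(a) The module $k$ has a resolution of length $d$ by finitely generated
projectives. The exact functor $F$ of (\ref{s2.1}) satisfies
$F(A)\cong A^e$ and $F(k)=A$. So it turns this into a resolution $Q$ of
$A$, of length $d$, by finitely generated projective $A^e$-modules. The
complex $Q^\vee=\Hom_{A^e}(Q,A^e)$ lies in degrees $0,\dots,d$, and by
Theorem \ref{s0.2}(a) its shift $Q^\vee[d]$ is a projective resolution of
the right $A^e$-module $A^\nu$. Since
$\Hom_{A^e}(Q,M)\cong Q^\vee\otimes_{A^e}M$, we obtain
\[
H^i(A,M)\cong\Tor^{A^e}_{d-i}(A^\nu,M)
\cong\Tor^{A^e}_{d-i}(A,{}^{\nu^{-1}}M).
\]
The second isomorphism comes from twisting both arguments by the
automorphism $\nu^{-1}\otimes\id$ of $A^e$.

(b) Taking $i=0$ and $M=A$ in (a) gives
$Z(A)\cong H_d(A,{}^{\nu^{-1}}A)$, and the map $\nu$ is a bimodule
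isomorphism ${}^{\nu^{-1}}A\to A^\nu$. Taking $i=d$ and $M={}^\nu A$ gives
\[
H^d(A,{}^\nu A)\cong H_0(A,A)=A/[A,A].
\]
This is non-zero, since $\epsilon$ kills every commutator but not $1$.

Finally, (a) identifies each Hochschild group of degree greater than $d$
with one of negative degree, which is zero. \qed

\section{An example}

\subsection{A quantum Borel algebra}
Here is a direct check of the conventions, in a case where $S^2$ and $\xi$
both contribute. Fix $q\in k^\times$, and let $A$ be generated by
$g^{\pm1}$ and $x$ subject to $gx=qxg$, with $\Delta(g)=g\otimes g$ and
$\Delta(x)=x\otimes1+g\otimes x$. Then $S(x)=-g^{-1}x$ and
$S^2(x)=q^{-1}x$. The trivial module has the Koszul resolution
\[
P:\qquad 0\longrightarrow A
\xrightarrow{\ (q^{-1}g-1,\ -x)\ }A^2
\xrightarrow{\ \binom{x}{g-1}\ }A\longrightarrow0 .
\]
Thus $\lint=A/\bigl((q^{-1}g-1)A+xA\bigr)$, so that $\pi(g)=q$ and
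$\pi(x)=0$. It follows that $\xi(g)=qg$ and $\xi(x)=qx$, and \eqref{nu}
gives $\nu(g)=qg$ and $\nu(x)=x$.

On the other hand, the first matrix of $\delta(P)$ is
\[
\bigl(q^{-1}g\otimes g^{-1}-1\otimes1,\ \ g\otimes g^{-1}x-x\otimes1\bigr).
\]
So $\Ext^2_{A^e}(A,A^e)$ is the bimodule with one generator $u$ and the
relations $q^{-1}g^{-1}ug=u$ and $g^{-1}xug=ux$. These simplify to
$ug=qgu$ and $ux=xu$, which is a presentation of $A^\nu$.

\end{document}
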